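\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\flux}{flux}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title[Strongly distorted homeomorphism groups]{The 2-manifolds with strongly distorted\\ homeomorphism group}
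\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all 2-manifolds whose homeomorphism group is strongly distorted, with no assumption of orientability, tameness, or stability.
They are also exactly the 2-manifolds whose homeomorphism group is strongly bounded, and the word lengths witnessing strong distortion can always be taken to grow logarithmically, which is optimal.
The class is strictly larger than that of telescoping 2-manifolds, which answers a question of Vlamis in the negative.
In infinite type, the same class is characterized by the existence of a uniformly perfect subgroup of finite index, and all of these statements hold for mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}

Call a group \emph{strongly distorted} if, for some integer \(m\) and some sequence \((w_n)\), every sequence \((g_n)\) in the group admits a set of \(m\) elements in which each \(g_n\) is a word of length at most \(w_n\).
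Cornulier \cite[Appendix]{CF} observed that such a group is \emph{strongly bounded}, meaning that all of its length functions are bounded.
Strong distortion of \(\Homeo(M)\) was proved by Calegari--Freedman \cite{CF} for the sphere and by Le Roux--Mann \cite{LM} for the plane and the annulus.
Vlamis extended it to the perfectly self-similar 2-manifolds \cite{V1} and then to all telescoping 2-manifolds \cite[Theorem~1]{V2}, a class modeled on one introduced by Mann--Rafi \cite{MR}.
He asked whether every 2-manifold with strongly bounded homeomorphism group is telescoping \cite[Question~1.7]{V2}.

We show that the answer is no, and we find the exact class.
It is most easily described using connected sums.
Given a 2-manifold \(X\), remove two open disks from \(X\) and glue copies of the resulting surface end to end.
Let \(M_2(X)\) be the bi-infinite chain, and let \(M_1(X)\) be the half-infinite chain with its boundary capped by a disk:
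\[
M_1(X)=X\,\#\,X\,\#\,X\,\#\cdots,\qquad M_2(X)=\cdots\#\,X\,\#\,X\,\#\,X\,\#\cdots .
\]
For instance, \(M_1(\bS^2)\) is the plane and \(M_2(\bS^2)\) is the annulus.
We call \(X\) \emph{idempotent} if \(X\,\#\,X\cong X\).
In that case, let \(\cK(X)\) be the set of homeomorphism types of 2-manifolds \(Y\) such that each of \(X\) and \(Y\) is a connected summand of the other.
Under connected sum, \(\cK(X)\) is a countable abelian group with identity \(X\) (Lemma~\ref{lem:monoid}).

\begin{Def}[Weakly telescoping 2-manifold]
A 2-manifold is \emph{weakly telescoping} if it is homeomorphic to
\begin{enumerate}[(i)]
\item the 2-sphere,
\item \(M_1(X)\) for an idempotent \(X\), or
\item \(M_2(X)\) for an idempotent \(X\) such that \(\cK(X)\) is finite.
\end{enumerate}
\end{Def}

\begin{Main}\label{thm:main}
For every 2-manifold \(M\), the following are equivalent.
\begin{enumerate}[(a)]
\item \(M\) is weakly telescoping.
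\item \(\Homeo(M)\) is strongly distorted, with \(w_n=O(\log n)\).
\item \(\Homeo(M)\) is strongly distorted.
\item \(\Homeo(M)\) is strongly bounded.
\end{enumerate}
\end{Main}

The word lengths obtained in \cite[Theorem~5.2]{V2} are linear in \(n\).
The logarithmic rate cannot be improved in any infinite group: taking the \(g_n\) to be distinct gives \(n\le(2m+1)^{\max(w_1,\dots,w_n)}\).

Our second theorem compares the two classes.
The definitions of telescoping and stable 2-manifolds are recalled in Section~\ref{sec:examples}.

\begin{Main}\label{thm:compare}
Let \(X\) be idempotent and let \(i\in\{1,2\}\).
Then \(M_i(X)\) is telescoping if and only if \(\cK(X)\) is trivial.
There are weakly telescoping 2-manifolds that are not telescoping, including planar ones.
However, every orientable stable weakly telescoping 2-manifold is telescoping.
\end{Main}

The simplest of the new examples are non-orientable, and for them \(\cK(X)\cong\bz/2\bz\) records the parity of a number of cross-caps.
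The planar examples come from Ketonen's theorem on countable Boolean algebras \cite{Ket}.

\subsection*{Uniform perfectness and mapping class groups}

A group is \emph{uniformly perfect} if its elements are products of boundedly many commutators.
For telescoping \(M\), the group \(\Homeo(M)\) has a uniformly perfect subgroup of finite index \cite[Theorem~2]{V2}.
In infinite type, this property also singles out our class.
We write \(\mcg(M)\) for the group of isotopy classes of all homeomorphisms of \(M\).

\begin{Main}\label{thm:mcg}
Let \(M\) be a 2-manifold of infinite type, and let \(G\) be either \(\Homeo(M)\) or \(\mcg(M)\).
The following are equivalent: \(M\) is weakly telescoping; \(G\) is strongly distorted; \(G\) is strongly bounded; \(G\) has a uniformly perfect subgroup of finite index.
\end{Main}

\subsection*{Methods and earlier work}

The proof of (a)\(\Rightarrow\)(b) follows the plan of \cite{LM} and \cite{V2}: fragment, write the fragments as commutators, and store a whole sequence in one infinite product.
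(See \cite{V3} for local versions on connected sums of telescoping surfaces.)
There are two additions.
The first is a flux homomorphism with values in \(\cK(X)\), in the spirit of the genus-counting homomorphisms of Aramayona--Patel--Vlamis \cite{APV}; it is the only obstruction to fragmentation.
The second is the use of a free semigroup, in place of a cyclic group, to displace supports.

Parts of the converse were known for orientable surfaces.
A non-displaceable compact subsurface rules out boundedness by Mann--Rafi \cite{MR}, and it produces quasimorphisms by Horbez--Qing--Rafi \cite{HQR}.
Domat \cite{Dom}, in part with Dickmann, used sequences of such subsurfaces to build homomorphisms to \(\bq\).
Bestvina--Domat--Rafi \cite{BDR} developed this method under various hypotheses on the ends, in their classification of the stable surfaces with automatic continuity.
Proposition~\ref{prop:Q} uses the same mechanism.
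We are able to drop all hypotheses on the ends because we work with a monoid of subsurfaces rather than with the Mann--Rafi order on ends.
The projective plane is excluded by a recent theorem of B\"oke \cite{Bok}.

\subsection*{Applications and questions}

Theorem~\ref{thm:main} shows that none of the five finite-type surfaces in \cite[Question~1.8]{V2} has strongly bounded homeomorphism group.
Together with Theorem~\ref{thm:compare}, it also shows that \cite[Question~1.7]{V2} has a positive answer for orientable stable 2-manifolds.
Every countable abelian group embeds in some \(\cK(X)\) (Section~\ref{sec:examples}), but we do not know exactly which groups occur.

\begin{Question}
Is there an orientable idempotent \(X\) such that \(\cK(X)\) is finite and nontrivial?
\end{Question}

\section{Preliminaries}

\subsection{Basic notions}

We write \([a,b]=aba^{-1}b^{-1}\) for group elements \(a,b\).
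A homeomorphism is \emph{supported} in a closed set if it is the identity outside that set.
Homeomorphisms supported in the members of a locally finite family of closed sets with disjoint interiors have a well-defined infinite product.

A \emph{length function} on a group is a non-negative, symmetric, subadditive function vanishing at the identity.
A \emph{quasimorphism} is a real function \(q\) whose \emph{defect} \(\sup|q(gh)-q(g)-q(h)|\) is finite.
Every quasimorphism is at bounded distance from a \emph{homogeneous} one, which satisfies \(q(g^n)=nq(g)\).
Quasimorphisms are bounded on commutators, and hence on any group with a uniformly perfect subgroup of finite index.

\begin{Lem}\label{lem:groups}
A finite-index subgroup of a strongly bounded group is strongly bounded.
A strongly bounded group has no countably infinite quotient and no unbounded quasimorphism.
\end{Lem}

\begin{proof}
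Let \(\ell\) be a length function on a finite-index subgroup \(H\) of \(G\), and choose representatives \(t_x\) of the cosets \(x\in G/H\) with \(t_H=1\).
Then \(g\mapsto\max_x\ell(t_{gx}^{-1}gt_x)\) is a length function on \(G\) that dominates \(\ell\) on \(H\).
On a countably infinite group, giving the \(n\)th element weight \(n\) defines a word length with finite balls.
Finally, if \(q\) is homogeneous with defect \(D\), then \(|q|+D\), redefined to be \(0\) at the identity, is a length function.
\end{proof}

\subsection{Surfaces}

A 2-manifold is connected, second countable, and without boundary.
Curves are simple and closed.
A \emph{subsurface} is a closed connected subset that is a surface with compact boundary, and a \emph{piece} is a subsurface with exactly one boundary component.
A subsurface \emph{sees} an end if it is a neighborhood of that end.
Every non-compact 2-manifold is exhausted by compact subsurfaces whose complementary components are interiors of non-compact pieces.

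By Richards \cite{Ric}, a 2-manifold is determined by its genus, its orientability class, and its space of ends together with the subsets of non-planar and of non-orientable ends.
For a non-orientable 2-manifold that is orientable outside a compact set, the orientability class is the parity of the number of cross-caps.
This parity is an invariant even when the genus is infinite.

The \emph{type} \([\Sigma]\) of a subsurface \(\Sigma\) is the homeomorphism class of the 2-manifold obtained by capping its boundary with disks.
Types form a commutative monoid under connected sum.
We write it additively, and we write \(a\le b\) if \(b=a+c\) for some \(c\).
Types add when two subsurfaces are glued along one boundary circle, and \(a\le[\Sigma]\) if and only if the interior of \(\Sigma\) contains a piece of type \(a\).

\begin{Lem}\label{lem:extend}
If \([\Sigma]=[\Sigma']\), then a homeomorphism \(\partial\Sigma\to\partial\Sigma'\) extends to a homeomorphism \(\Sigma\to\Sigma'\), provided that either the surfaces are non-orientable, or they are oriented and the map respects the boundary orientations.
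\end{Lem}

\begin{proof}
Choose a homeomorphism between the capped surfaces.
In the oriented case it may be taken to preserve orientation, since every orientable 2-manifold has an orientation-reversing homeomorphism.
Now use the disk theorem to match the capping disks with the required parametrizations.
In the non-orientable case, a disk can be reflected by sliding it around a one-sided loop.
\end{proof}

\section{Topology of weakly telescoping 2-manifolds}

\subsection{Topological structure}

Fix either one end \(\mu_+\) or two ends \(\mu_+,\mu_-\) of a 2-manifold \(M\), and call them the \emph{poles}.
A subset of \(M\) is \emph{small} if it misses a neighborhood of each pole.
Let \(\cM\) be the set of types of small pieces.
An element \(u\in\cM\) is \emph{largest} if \(a\le u\) for all \(a\in\cM\).

\begin{Def}[Absorbing poles]
The poles are \emph{absorbing} if every neighborhood of each pole contains small pieces of every type in \(\cM\).
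\end{Def}

A \emph{level curve} is a separating curve, which is required to separate the poles if there are two.
It bounds a piece \(T(c)\) that sees \(\mu_+\).
Write \(b<c\) if \(T(c)\) lies in the interior of \(T(b)\).
The region between \(b\) and \(c\) is then small, and we denote its type by \([b;c]\).

\begin{Lem}\label{lem:monoid}
Suppose that the poles are absorbing.
\begin{enumerate}[(1)]
\item \(\cM\) is a countable monoid, closed under taking summands, and it contains the type of every small subsurface.
\item For every level curve \(b\) and every \(a\in\cM\), there is \(c>b\) with \([b;c]=a\).
\item If \(\cM\) has a largest element, then it has a largest element \(e\) with \(e+e=e\).
Moreover, \(\cK(e)=e+\cM\) is a group with identity \(e\), and \(a\mapsto e+a\) identifies the Grothendieck group of \(\cM\) with \(\cK(e)\).
\end{enumerate}
\end{Lem}

\begin{proof}
The end space has countably many clopen subsets, so \(\cM\) is countable by the classification of surfaces.
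It is clearly closed under summands.
Any two of its elements are realized by disjoint small pieces, and joining these by a band realizes the sum.
Cutting a small subsurface along arcs joining its boundary components yields a small piece of the same type.
This proves (1).
For (2), band a parallel copy of \(b\) to a small piece of type \(a\) in \(T(b)\).

If \(u\) is largest, then \(u=2u+a\) for some \(a\in\cM\).
The element \(e=u+a\) is largest, and \(2e=(2u+a)+a=e\).
The types \(a\) with \(e\le a\le e\) are exactly the elements of \(e+\cM\).
For each \(a\in\cM\) there is \(a'\in\cM\) with \(a+a'=e\), so \(e+\cM\) is a group.
Any homomorphism from \(\cM\) to a group kills \(e\), and therefore factors through \(e+\cM\).
\end{proof}

In the situation of (3), a \emph{tube} is a region of type \(e\) between level curves \(b<c\).
A finite union of consecutive tubes is a tube.
Hence, by Lemma~\ref{lem:extend}, every tube can be cut into any finite number of consecutive tubes.
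If \(T\) is a piece that sees exactly one pole, a \emph{tubular decomposition} of \(T\) is a sequence \(P_0,P_1,\dots\) of consecutive tubes that converges to the pole and has union \(T\).

\begin{Lem}\label{lem:model}
Suppose that the poles are absorbing and that \(e=[X]\) is an idempotent largest element of \(\cM\).
Then every piece that sees exactly one pole has a tubular decomposition, and \(M\cong M_i(X)\), where \(i\) is the number of poles.
Conversely, if \(X\) is idempotent, then the \(i\) ends of \(M_i(X)\) to which the chain converges are absorbing poles, and \([X]\) is a largest element of \(\cM\).
\end{Lem}

\begin{proof}
By symmetry, consider a piece \(T(c_0)\).
Given \(c_j\), choose \(b>c_j\) with \(T(b)\) inside the \(j\)th member of a neighborhood basis of \(\mu_+\).
As \([c_j;b]\le e\), Lemma~\ref{lem:monoid}(2) provides \(c_{j+1}>b\) with \([c_j;c_{j+1}]=e\).
This constructs the decomposition.
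Applying it to the complement of a disk, or to both sides of a level curve, gives \(M\cong M_i(X)\).

Conversely, a small piece of \(M_i(X)\) lies in a finite part of the chain, and such a part has type \([X]\).
So every link of the chain contains a copy of the piece.
\end{proof}

In particular, tubes are orientable exactly when \(M\) is.
Lemma~\ref{lem:extend} therefore lets us construct homeomorphisms between chains of tubes one tube at a time, and we will do so freely.

\begin{Lem}\label{lem:invariant}
Let \(M=M_i(X)\), with \(X\) idempotent.
\begin{enumerate}[(1)]
\item If the set of poles is not \(\Homeo(M)\)-invariant, then \(\cK(X)\) is trivial and \(M\cong M_1(X)\).
\item If \(i=1\), then any two ends other than \(\mu_+\) in the orbit of \(\mu_+\) are exchanged by a homeomorphism with small support.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:model}, each piece that sees exactly one pole has type \(\tau=[M_1(X)]\).
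By Lemma~\ref{lem:monoid}(2), \(\tau+a=\tau\) for all \(a\in\cM\).
If a homeomorphism sends a pole to an end that is not a pole, then \(\tau\in\cM\).
So \(\tau\le e\), which gives \(e+a=e\) for all \(a\in\cM\).
Also \([M_2(X)]=\tau+\tau=\tau\).
This proves (1).

For (2), surround the two ends by disjoint small pieces that are images of neighborhoods of \(\mu_+\).
A half twist in a pair of pants adjacent to both pieces exchanges their boundaries, and it extends over the pieces one tube at a time.
\end{proof}

A set is \emph{displaceable} if it is disjoint from its image under some homeomorphism of \(M\).
The next proposition is a form of the analysis of displaceability in \cite{MR,V1}.

\begin{Prop}\label{prop:poles}
Let \(M\) be a non-compact 2-manifold in which every compact set is displaceable.
Then \(M\) has absorbing poles such that either the set of poles is \(\Homeo(M)\)-invariant, or there is one pole and \(\cM\) has a largest element.
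\end{Prop}

\begin{proof}
Let \(G=\Homeo(M)\).
Let \(R\) be the set of pairs of ends \((\nu,\mu)\) such that, for all neighborhoods \(V\) of \(\nu\) and \(U\) of \(\mu\), some \(f\in G\) satisfies \(f(M\ssm V)\subset U\).
The set \(R\) is closed, symmetric, and \((G\times G)\)-invariant.

It is also nonempty.
Take an exhaustion \((K_n)\) as in Section~2.2, and take \(f_n\) displacing \(K_n\).
Let \(U_n\) and \(V_n\) be the components of \(M\ssm K_n\) containing \(f_n(K_n)\) and \(f_n^{-1}(K_n)\), respectively.
The set \(f_n(M\ssm V_n)\) is connected, misses \(K_n\), and contains \(f_n(K_n)\), so it lies in \(U_n\).
Along a subsequence, \(V_n\) and \(U_n\) converge to ends, and these form a pair in \(R\).

It follows that there are minimal nonempty closed invariant sets of ends \(\Lambda',\Lambda\) with \(\Lambda'\times\Lambda\subset R\).
If \((\nu,\mu)\in R\), then the orbit closure of every end other than \(\nu\) contains \(\mu\), and vice versa.
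So either \(\Lambda'=\Lambda\) or both sets are singletons.

If \(\Lambda'\cup\Lambda\) has at most two points, write it as \(\{\nu,\mu\}\) with \((\nu,\mu)\in R\), and take it as the set of poles.
It is invariant, so \(G\) preserves smallness.
By the definition of \(R\), any small piece can be moved into any neighborhood of either pole.

Otherwise, \(\Lambda'=\Lambda\) has at least three points.
Take any \(\mu\in\Lambda\) as the only pole.
As \((\mu,\mu)\in R\), every neighborhood \(U\) of \(\mu\) sees at least two points of \(\Lambda\).
So \(U\) contains a small piece \(U'\) seeing some \(\mu'\in\Lambda\).
As \((\mu,\mu')\in R\), every small piece can be moved into the interior of \(U'\).
Thus \(\mu\) is absorbing and \([U']\) is largest.
\end{proof}

\subsection{Flux}

Suppose that the poles are absorbing, and let \(\cK\) be the Grothendieck group of \(\cM\).
For level curves \(b\) and \(c\), choose a level curve \(d>b,c\) and set
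\[
\langle b,c\rangle=[b;d]-[c;d]\in\cK .
\]
This does not depend on \(d\).
It satisfies \(\langle b,c\rangle+\langle c,c'\rangle=\langle b,c'\rangle\), and it is the class of \([b;c]\) when \(b<c\).

Let \(G^+\) be the group of homeomorphisms that fix each pole and, if \(M\) is orientable, preserve orientation.
Since \(\langle\cdot,\cdot\rangle\) is \(G^+\)-invariant, the formula
\[
\flux(f)=\langle c,f(c)\rangle
\]
is independent of \(c\) and defines a homomorphism \(G^+\to\cK\).
We denote its kernel by \(G^0\).
An element of \(G^+\) that preserves a level curve lies in \(G^0\).

With two poles, \(\langle b,c\rangle=[d;c]-[d;b]\) for \(d<b,c\), so exchanging the names of the poles does not change \(G^0\).
With one pole, \(\langle b,c\rangle\) is the difference of the types of the small sides of \(c\) and \(b\), so \(G^0=G^+\).

\begin{Lem}\label{lem:flux}
Homeomorphisms isotopic to the identity lie in \(G^0\).
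If there are two poles and \(\cM\) has a largest element, then \(\flux\) is surjective.
\end{Lem}

\begin{proof}
We may assume that there are two poles.
If \(f\) is isotopic to the identity, then \(f(c)=k(c)\) for a compactly supported homeomorphism \(k\) \cite{Eps}, so \(\flux(f)=\flux(k)=0\).
Given \(a\in\cM\), choose \(b<c\) with \([b;c]=a\).
Tubular decompositions of the two sides of \(b\) and of \(c\) yield an element of \(G^+\) taking \(b\) to \(c\).
\end{proof}

\subsection{Examples and comparison with telescoping 2-manifolds}\label{sec:examples}

By \cite[Definition~1.1]{V2}, a 2-manifold \(M\) other than the sphere is \emph{telescoping} if there are pieces \(T\subset S\) and an end \(\varepsilon\) seen by \(T\) with the following properties:
\begin{enumerate}[(T1)]
\item \(\partial T\) separates \(\partial S\) from \(\varepsilon\);
\item \(S\) does not see the whole orbit of \(\varepsilon\), unless this orbit is a point;
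\item every separating curve in \(T\) that separates \(\partial T\) from \(\varepsilon\) is taken to \(\partial T\) by a homeomorphism supported in \(S\);
\item some homeomorphism takes \(M\ssm T\) into \(T\).
\end{enumerate}
An orientable 2-manifold is \emph{stable} \cite{MR,BDR} if every end \(z\) has a clopen neighborhood \(W\) in the end space that is homeomorphic to each smaller clopen neighborhood of \(z\), by a map fixing \(z\).
Here homeomorphisms between sets of ends are required to respect non-planarity.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let \(M=M_i(X)\) and \(e=[X]\).
Suppose that \(\cK(X)\) is trivial, so that \(e+a=e\) for all \(a\in\cM\).
Take \(\varepsilon=\mu_+\), \(S=T(c)\), and \(T=T(c')\), where \(c<c'\) bound a link of the chain.
Then (T1) holds, and (T2) holds if the link is far enough along the chain.
If \(b>c'\), then \([c;b]=e\), so Lemma~\ref{lem:model} gives (T3).
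It also gives (T4): if \(i=2\), exchange the two sides of \(c'\), and if \(i=1\), send the small side of \(c'\) to a small piece of type \(e\) in \(T\).

Suppose instead that \(\cK(X)\) is nontrivial, and that \(T,S,\varepsilon\) satisfy (T1)--(T4).
By Lemma~\ref{lem:invariant}, the set of poles is invariant, so \(T\) sees a pole by (T4).
By (T3), arbitrarily deep neighborhoods of \(\varepsilon\) can be mapped onto \(T\), so \(\varepsilon\) is a pole, say \(\mu_+\).
If \(i=2\), then the poles lie in one orbit, so \(S\) does not see \(\mu_-\) by (T2).
In either case, \(\partial S<\partial T\) are level curves.
Now (T3) and Lemma~\ref{lem:monoid}(2) give \([\partial S;\partial T]+a=[\partial S;\partial T]\) for all \(a\in\cM\).
So \(\cK(X)\) is trivial, a contradiction.

\emph{Non-orientable examples.}
Let \(B\) be the orientable 2-manifold whose ends are all non-planar and form a Cantor set, and let \(X=B\,\#\,\RP\,\#\,\RP\).
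The classification of surfaces shows that \(X\) is idempotent.
It also shows that \(\cK(X)\) consists of \(X\) and \(X\,\#\,\RP\), which are distinguished by their orientability classes.
Thus \(M_1(X)\) and \(M_2(X)\) are weakly telescoping and not telescoping.

\emph{Planar examples.}
Ketonen \cite{Ket} proved that every countable commutative semigroup embeds in the semigroup of isomorphism types of countable Boolean algebras under direct product.
Pass to Stone spaces \(E\) and then to the surfaces \(\bS^2\ssm E\).
This embeds any countable abelian group in the semigroup of planar types.
The image of the identity is an idempotent \(X\), and the group embeds in \(\cK(X)\).
If the group is nontrivial, then the planar 2-manifold \(M_1(X)\) is weakly telescoping and not telescoping.

\emph{The orientable stable case.}
Let \(M=M_i(X)\) be orientable and stable, and let \(P\) and \(\Sigma\) be small pieces of types \(e\) and \(a\).
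Denote their sets of ends by \(\widehat P\) and \(\widehat\Sigma\).
Since \(a+e\le e\), the piece \(P\) contains infinitely many disjoint copies of \(\Sigma\).
The copies of a given end \(x\in\widehat\Sigma\) accumulate at some \(z\in\widehat P\).
Choose \(W\subset\widehat P\) as in the definition of stability for \(z\).
Every clopen set \(U\) sufficiently close to \(x\) has a copy \(U'\) in \(W\ssm\{z\}\).
As \(W\ssm U'\cong W\), we get \(\widehat P\sqcup U\cong\widehat P\).
By compactness, \(\widehat\Sigma\) is a finite disjoint union of such sets, so \(\widehat P\sqcup\widehat\Sigma\cong\widehat P\).
The types \(e\) and \(e+a\) have the same genus because \(e\le e+a\le e\).
Hence \(e+a=e\), and \(\cK(X)\) is trivial.
\end{proof}

\section{Fragmentation and uniform perfectness}

In this section and the next, \(M=M_i(X)\) for an idempotent \(X\), and \(e=[X]\).
We do not yet assume that \(\cK(X)\) is finite.

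\begin{Def}[Standard union]
Let \(T\) be a piece that sees exactly one pole.
A \emph{standard union} in \(T\) is a set \(P_1\cup P_3\cup P_5\cup\cdots\), where \(P_0,P_1,\dots\) is a tubular decomposition of \(T\).
\end{Def}

Any two standard unions in \(T\) differ by an element of \(G^0\) supported in \(T\).
Homeomorphisms supported in a standard union or in a small set belong to \(G^0\).
The next proposition adapts \cite[Proposition~4.3]{V2}, and it is where the vanishing of the flux is used.

\begin{Prop}\label{prop:frag}
For every sequence \((f_n)\) in \(G^0\), there are standard unions \(A^1,\dots,A^4\) and factorizations \(f_n=g_{n,1}g_{n,2}g_{n,3}g_{n,4}k_n\) in which \(g_{n,r}\) is supported in \(A^r\) and \(k_n\) has small support.
\end{Prop}

\begin{proof}
Fix a tubular decomposition \((P_j)\) of a neighborhood of \(\mu_+\), with boundary curves \(c_0<c_1<\cdots\).
Each \(f_n\) fixes \(\mu_+\).
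So we can recursively choose indices \(0<p_1<q_1<r_1<p_2<\cdots\), with \(q_m+1<r_m\), such that
\[
c_{p_m+1}<f_n(c_{q_m})<f_n(c_{q_m+1})<c_{r_m-1}\qquad\text{for all }n\le m .
\]
Let \(A_m\) be the tube between \(c_{p_m}\) and \(c_{r_m}\), and let \(D_m=P_{q_m}\).

Let \(n\le m\).
The type \([c_{p_m};f_n(c_{q_m})]\) is at least \(e\), so it lies in \(\cK(X)\).
Its class in the Grothendieck group is \(\langle c_{p_m},c_{q_m}\rangle+\flux(f_n)=0\).
By Lemma~\ref{lem:monoid}(3), it equals \(e\).
Likewise \([f_n(c_{q_m+1});c_{r_m}]=e\).
Thus \(D_m\) and \(f_n(D_m)\) are both flanked in \(A_m\) by two tubes, and \(f_n|_{D_m}\) extends to a homeomorphism supported in \(A_m\).
Let \(g_{n,1}\) be the product of these extensions over \(m\ge n\), and let \(A^1=\bigcup_mA_m\).

The map \(g_{n,1}^{-1}f_n\) is the identity on \(D_m\) for \(m\ge n\), so it preserves the tube \(B_m\) between \(D_m\) and \(D_{m+1}\) for such \(m\).
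Let \(g_{n,2}\) agree with it on these tubes and be the identity elsewhere, and let \(A^2=\bigcup_mB_m\).
Then \(f_n=g_{n,1}g_{n,2}f_n'\), where \(f'_n\in G^0\) is the identity near \(\mu_+\).
If there is one pole, we are done, with \(g_{n,3}=g_{n,4}=1\).
Otherwise, repeat the argument for \((f_n')\) at \(\mu_-\).
\end{proof}

\begin{Lem}\label{lem:shrink}
Given small sets \(\Sigma_1,\Sigma_2,\dots\), there are \(\vp,\psi\in G^0\) and a standard union that contains \(\psi\vp^m(\Sigma_m)\) for every \(m\).
\end{Lem}

\begin{proof}
With two poles, cut \(M\) into tubes along curves \(c_j\), \(j\in\bz\), so that \(\Sigma_m\) lies between \(c_{-m-1}\) and \(c_{m+1}\).
Choose \(\vp\in G^0\) with \(\vp(c_{\pm(j+1)})=c_{\pm j}\) for \(j\ge1\).
Then \(\vp^m(\Sigma_m)\) lies in the tube between \(c_{-1}\) and \(c_1\), which is part of a standard union, and we take \(\psi=1\).

With one pole, cut \(M\) into a disk and tubes along curves \(c_0<c_1<\cdots\), so that \(\Sigma_m\) lies on the small side of \(c_{m+1}\).
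For \(j\ge1\), the small side of \(c_j\) has type \(e\), so there is \(\vp\in G^0\) with \(\vp(c_{j+1})=c_j\) for all such \(j\).
By Lemma~\ref{lem:model}, some \(\psi\in G^0\) takes the small side of \(c_1\) to a piece of type \(e\) in the tube between \(c_1\) and \(c_2\).
\end{proof}

The next lemma is a variant of a swindle of Le Roux--Mann; compare \cite[Lemma~4.2]{V2}.
The useful feature of this version is that \(s\) and \(s'\) do not depend on \(h\).

\begin{Lem}\label{lem:comm}
For every standard union \(A\), there are standard unions \(B,B'\) and homeomorphisms \(s,s'\) supported in \(B,B'\), respectively, with the following property.
Every \(h\) supported in \(A\) can be written as \([a,s][b,s']\), with \(a\) supported in \(B\) and \(b\) supported in \(B'\).
\end{Lem}

\begin{proof}
Write \(A=\bigcup_{j\ge1}A_j\) with \(A_j=P_{2j-1}\), and cut each even-indexed tube into three tubes.
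Let \(B_j\) be the tube running from the last third of \(P_{2j-2}\) through the first third of \(P_{2j+2}\).
Each of \(A_j\) and \(A_{j+1}\) is flanked in \(B_j\) by two tubes, so some \(s_j\) supported in \(B_j\) takes \(A_j\) to \(A_{j+1}\).
Let \(B\) and \(s\) be the union of the \(B_j\) and the product of the \(s_j\) over odd \(j\).
Define \(B'\) and \(s'\) in the same way using even \(j\).

Write \(h=\prod h_j\) with \(h_j\) supported in \(A_j\).
Define \(a_j\) and \(a_j'\), supported in \(A_j\), by \(a'_1=1\) and
\[
a_j=\begin{cases}h_ja_j'&j\text{ odd},\\ a_j'h_j&j\text{ even},\end{cases}
\qquad a'_{j+1}=s_ja_js_j^{-1}.
\]
Let \(a=\prod_{j\text{ odd}}a_j\) and \(b=\prod_{j\text{ even}}a_j\).
Then \([a,s][b,s']\) is supported in \(A\).
On \(A_j\) it equals \(a_j(a'_j)^{-1}\) for odd \(j\) and \((a_j')^{-1}a_j\) for even \(j\), which is \(h_j\) in both cases.
\end{proof}

Applying these three results to a single element gives the following.

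\begin{Thm}\label{thm:perfect}
Every element of \(G^0\) is a product of ten commutators of elements of \(G^0\). \qed
\end{Thm}

\section{Strong distortion}

Given homeomorphisms \(u_0,u_1\) and a binary word \(\omega=i_1\cdots i_k\), write \(u_\omega=u_{i_1}\cdots u_{i_k}\).

\begin{Lem}\label{lem:free}
For every standard union \(B\), there are \(u_0,u_1\in G^0\) such that the sets \(u_\omega(B)\) are pairwise disjoint and converge to a pole as \(|\omega|\to\infty\).
\end{Lem}

\begin{proof}
Suppose that \(B\) is a standard union in \(T\).
After conjugating, it is enough to treat one standard union in \(T\) of our choice.
Take a tubular decomposition \((P_j)\) of \(T\), and take \(t\) supported in \(T\) with \(t(P_0)=P_0\cup P_1\) and \(t(P_j)=P_{j+1}\) for \(j\ge1\).
Cut \(P_1\) into consecutive tubes \(Q_1,\dots,Q_7\), and let \(Q=Q_2\cup\dots\cup Q_6\).
Choose \(r_0,r_1\) supported in \(P_1\) with \(r_0(Q)=Q_2\) and \(r_1(Q)=Q_6\).
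The sets \(r_\omega(Q_4)\) are pairwise disjoint: once a common prefix is cancelled, two of them lie in different members of \(\{Q_2,Q_4,Q_6\}\).

Set \(B=\bigcup_{j\ge0}t^j(Q_4)\) and \(u_i=t\prod_{j\ge0}t^jr_it^{-j}\).
Then \(u_\omega(t^jQ_4)=t^{j+|\omega|}r_\omega(Q_4)\), and this set lies in the interior of \(P_{j+|\omega|+1}\).
Both claims follow.
\end{proof}

Let \(\omega(n)\) be the binary expansion of \(n\), and let \(\ell_n=\lfloor\log_2n\rfloor+1\) be its length.

\begin{Thm}\label{thm:distortion}
For every sequence \((f_n)\) in \(G^0\), there is a set of \(42\) elements of \(G^0\) in which each \(f_n\) is a word of length at most \(42(\ell_n+1)\).
\end{Thm}

\begin{proof}
First let \(s\) and \(a_1,a_2,\dots\) be supported in a standard union \(B\).
With \(u_0,u_1\) as in Lemma~\ref{lem:free}, set
\[
F=\prod_n u_{\omega(n)}\,a_n\,u_{\omega(n)}^{-1}.
\]
This preserves the tubes \(P_j\) used in that lemma, so \(F\in G^0\).
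The conjugate \(u_{\omega(n)}^{-1}Fu_{\omega(n)}\) is the product of \(a_n\) and a homeomorphism that is the identity on \(B\).
The latter commutes with \(a_n\) and \(s\), so
\[
[a_n,s]=[u_{\omega(n)}^{-1}Fu_{\omega(n)},\,s].
\]
This is a word of length \(4(\ell_n+1)\) in \(u_0,u_1,F,s\).
By Lemma~\ref{lem:comm}, any sequence supported in a fixed standard union therefore consists of words of length \(8(\ell_n+1)\) in eight elements.

Now factor \(f_n\) as in Proposition~\ref{prop:frag}.
Let \(\Sigma_m\) be the union of the supports of the finitely many \(k_n\) with \(\ell_n=m\), and apply Lemma~\ref{lem:shrink}.
The conjugates of the \(k_n\) by \(\psi\vp^{\ell_n}\) are all supported in one standard union.
Apply the previous paragraph to this sequence and to the four sequences \((g_{n,r})_n\).
In total we use \(5\cdot8+2\) elements and words of length at most \((5\cdot8+2)(\ell_n+1)\).
\end{proof}

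\begin{Prop}\label{prop:positive}
If \(M\) is weakly telescoping, then \(\Homeo(M)\) is strongly distorted with \(w_n=O(\log n)\).
If \(M\) is also non-compact, then \(\Homeo(M)\) has a uniformly perfect subgroup of finite index.
\end{Prop}

\begin{proof}
Strong distortion with \(w_n=O(\log n)\) passes from a subgroup to the whole group whenever there are finitely many double cosets.
If \(M=M_2(X)\), with \(\cK(X)\) finite and the set of poles invariant, then \(G^0\) has index at most \(4|\cK(X)|\).
Theorems~\ref{thm:perfect} and \ref{thm:distortion} then give both claims.

By Lemma~\ref{lem:invariant}(1), the remaining non-compact case is \(M=M_1(X)\).
Let \(G\) be the group of orientation-preserving homeomorphisms if \(M\) is orientable, and let \(G=\Homeo(M)\) otherwise.
Then \(G^0\) is the stabilizer of \(\mu_+\) in \(G\).
By Lemma~\ref{lem:invariant}(2), \(G=G^0\cup G^0gG^0\) for any \(g\in G\ssm G^0\), and the first claim follows.
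If \(g\) can be chosen to be a commutator in \(G\), then \(G\) is uniformly perfect.
If not, then \(G^0\) is normal in \(G\), and hence of index at most two.

Finally, the stabilizer of a point in \(\Homeo(\bS^2)\) is \(\Homeo(\br^2)\), and it has two double cosets.
\end{proof}

\section{Quasimorphisms}

The converse requires quasimorphisms of uniformly bounded defect associated to non-displaceable subsurfaces.
For orientable surfaces, these are available from projection complexes \cite{BBF,HQR,Dom}.
We need them for certain subgroups, and also on non-orientable surfaces, so we give a direct construction.
It counts chains of walls, in the manner of median quasimorphisms \cite{CFI} and of the curtains of \cite{PSZ}.

\subsection{Walls}

A \emph{wall} in a set \(\Omega\) is a pair \(w=(w^-,w^+)\) of disjoint subsets.
Its \emph{gap} is \(\Omega\ssm(w^-\cup w^+)\), and it \emph{separates \(x\) from \(y\)} if \(x\in w^-\) and \(y\in w^+\).
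Two walls \(w_1,w_2\) \emph{cross} if all four sets \(w_1^\pm\cap w_2^\pm\) are nonempty.

Write \(w_1<w_2\) if \(w_1^+\cup w_2^-=\Omega\).
This implies \(w_1^-\subset w_2^-\) and \(w_2^+\subset w_1^+\), so the relation is transitive.
A \emph{chain} is a sequence \(w_1<\dots<w_k\); the gaps of its walls are pairwise disjoint.
Given a family of walls, let \(\kappa(x,y)\) be the supremum of the lengths of chains in the family all of whose walls separate \(x\) from \(y\).

\begin{Lem}\label{lem:walls}
Suppose that no two walls of the family cross and that \(\kappa\) is finite.
Then \(\Phi(x,y)=\kappa(x,y)-\kappa(y,x)\) satisfies \(|\Phi(x,y)+\Phi(y,z)+\Phi(z,x)|\le9\).
\end{Lem}

\begin{proof}
Take a longest chain from \(x\) to \(y\), and delete the wall whose gap contains \(z\), if there is one.
What remains is a chain \(O_x\) separating \(x\) from the other two points, followed by a chain \(I_y\) separating the other two points from \(y\).
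Longest chains from \(y\) to \(z\) and from \(z\) to \(x\) similarly give \(O_y,I_z\) and \(O_z,I_x\).

We claim that \(\kappa(x,z)\ge|O_x|+|I_z|-2\).
This is clear if either chain has at most one wall.
Otherwise, let \(w_1<w_2\) be the last two walls of \(O_x\), and let \(w_3<w_4\) be the first two of \(I_z\).
The points \(x,y,z\) lie in \(w_2^-\cap w_3^-\), \(w_2^+\cap w_3^-\), and \(w_2^+\cap w_3^+\), respectively, so \(w_2^-\cap w_3^+=\varnothing\).
A point outside \(w_1^+\) lies in \(w_2^-\), hence outside \(w_3^+\), hence in \(w_4^-\).
So \(w_1<w_4\), which proves the claim.

Adding the claim to its two cyclic permutations gives
\[
\kappa(x,z)+\kappa(y,x)+\kappa(z,y)\ge\kappa(x,y)+\kappa(y,z)+\kappa(z,x)-9 .
\]
The opposite inequality follows by exchanging \(x\) and \(y\).
\end{proof}

\subsection{Non-displaceable subsurfaces}

A compact subsurface is \emph{essential} if no complementary component has as its closure a disk, a compact annulus, or a M\"obius band.

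\begin{Prop}\label{prop:qm}
Let \(N\) be a 2-manifold, let \(H\le\Homeo(N)\), and let \(K\subset N\) be a compact, orientable, essential subsurface with \(\chi(K)\le-3\).
Let \(\Gamma\) be the group of mapping classes of \(K\) induced by the elements of \(H\) that preserve \(K\) up to isotopy.
Suppose that
\begin{enumerate}[(i)]
\item for no \(f\in H\) can \(f(K)\) be isotoped off \(K\), and
\item \(\Gamma\) contains a pseudo-Anosov class and is not virtually cyclic, and the elements of \(H\) supported in \(K\) represent a finite-index subgroup of \(\Gamma\).
\end{enumerate}
Then there is a quasimorphism \(\phi\colon H\to\bz\) of defect at most \(9\) that is unbounded on the elements supported in \(K\).
Moreover, \(\phi(1)=0\), and \(\phi(f)\) depends only on the homotopy class of \(f|_K\colon K\to N\).
\end{Prop}

\begin{proof}
Give \(N\) a complete hyperbolic metric in which every homotopically nontrivial loop is homotopic to a closed geodesic.
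Represent curves and essential subsurfaces geodesically; \(H\) acts on these representatives through their isotopy classes.
Fix an essential non-peripheral curve \(v\) in \(K\).
Let \(\cY\) be the \(H\)-orbit of \(K\), and let \(\Omega\) be the \(H\)-orbit of the multicurve \(x=\partial K\cup v\).

\emph{Step 1: projections.}
For \(Y\in\cY\), let \(\cA(Y)\) be the graph of essential arcs and curves in \(Y\), with edges given by disjointness.
The inclusion of the curve graph in \(\cA(Y)\) is a quasi-isometry \cite{MM2}.
For a geodesic multicurve \(y\), the components of \(y\) in the interior of \(Y\) form a set \(\pi_Y(y)\subset\cA(Y)\) of diameter at most one.
Put \(d_Y(y,z)=\operatorname{diam}(\pi_Y(y)\cup\pi_Y(z))\).

Distinct \(Y,Z\in\cY\) have intersecting interiors by (i), and neither contains the other because they have equal area.
So \(\pi_Y(\partial Z)\neq\varnothing\), and hence \(\pi_Y(y)\ne\varnothing\) for every \(y\in\Omega\).
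We use two standard facts \cite{Beh,BBF}.
\begin{enumerate}[(P1)]
\item There is \(\theta\) such that \(\min\{d_Y(y,\partial Z),d_Z(y,\partial Y)\}\le\theta\) for all \(y\in\Omega\) and all distinct \(Y,Z\in\cY\).
\item Given \(y,z\in\Omega\), only finitely many \(Y\in\cY\) have \(d_Y(y,z)\ge5\).
\end{enumerate}
We recall their proofs, the first of which is due to Leininger, to make clear that \(N\) need not be orientable.

If \(d_Y(y,\partial Z)\) exceeds a constant depending only on the topology of \(K\), then some component of \(y\cap Y\) crosses \(\partial Z\) at least three times in the interior of \(Y\).
Of the two subarcs between three consecutive crossings, one is a component of \(y\cap Z\).
It misses \(\partial Y\), so \(d_Z(y,\partial Y)\le3\).
This proves (P1).

If \(d_Y(y,z)\ge5\), then each component of \(y\cap Y\) is at distance at least three from each component of \(z\cap Y\).
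In particular, each of these components contains a crossing of \(y\) and \(z\), so \(i(\partial Y,y)+i(\partial Y,z)\le4\,i(y,z)\).
They all lie in one component of \(y\cup z\).
The boundary of the subsurface filled by that component cannot meet the interior of \(Y\), since it would give a vertex within distance one of all of them.
So \(Y\) lies in the filled subsurface, where only finitely many curves satisfy the intersection bound.
This proves (P2).

\emph{Step 2: a height function.}
The curve graph of \(K\) is hyperbolic, and pseudo-Anosov classes act on it hyperbolically \cite{MM1}.
By (ii) and \cite[Proposition~11]{BF}, the action of \(\Gamma\) satisfies the WPD condition of Bestvina--Fujiwara.
(This condition passes to finite-index overgroups, so orientation-reversing classes are allowed.)
For such an action, Bestvina--Fujiwara \cite[Theorem~1 and Proposition~6]{BF} construct unbounded counting quasimorphisms on \(\Gamma\).
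By their definition \cite[Section~2]{BF}, these are bounded in absolute value by the displacement of a base vertex.
After homogenizing and rescaling, we obtain a nonzero homogeneous quasimorphism \(q\) on \(\Gamma\), of defect at most one, with \(|q(\gamma)|\le d(v,\gamma v)\) in \(\cA(K)\).
By (ii), there is \(g\in H\) supported in \(K\) with \(q(g)>0\).

For a vertex \(u\) of \(\cA(K)\), set \(h(u)=\inf_{\gamma\in\Gamma}\big(q(\gamma)+d(u,\gamma v)\big)\).
This is at least \(-d(u,v)\), and it is 1-Lipschitz in \(u\).
For \(y\in\Omega\), let \(h(y)\) be the maximum of \(h\) on \(\pi_K(y)\).
Then, for \(y,z\in\Omega\) and \(f\in H\) preserving \(K\),
\begin{equation}\label{eq:h}
|h(y)-h(z)|\le d_K(y,z),\qquad |h(fy)-h(y)-q(f)|\le1 .
\end{equation}

\emph{Step 3: the walls.}
Fix \(L>\theta+q(g)+3\), and define a wall \(w\) by \(w^\pm=\{y\in\Omega:\pm h(y)\ge L\}\).
Consider the family of its translates \(fw\) with \(f\in H\), and say that \(fw\) lies \emph{over} \(fK\).
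By \eqref{eq:h}, if a wall over \(Y\) separates \(y\) from \(z\), then
\begin{equation}\label{eq:sep}
d_Y(y,z)\ge2L,\quad\text{and, if \(Y=K\),}\quad h(z)-h(y)\ge2L-2 .
\end{equation}

The second inequality shows that two walls over \(K\) do not cross.
Consider walls \(w_1,w_2\) over distinct \(Y,Z\).
By (P1), \(\Omega\) is the union of the sets \(\{d_Y(\cdot,\partial Z)\le\theta\}\) and \(\{d_Z(\cdot,\partial Y)\le\theta\}\).
By \eqref{eq:sep}, the first set misses one side of \(w_1\), and the second misses one side of \(w_2\).
These two sides are therefore disjoint.
So no two walls cross.

Next we check that \(\kappa(y,z)\) is finite.
By (P2), \eqref{eq:sep}, and equivariance, it suffices to bound the number of walls over \(K\) in a chain from \(y\) to \(z\).
Using the points \(g^nx\), choose a sequence \(y=y_0,\dots,y_r=z\) in which consecutive heights differ by at most \(q(g)+1\).
No wall over \(K\) separates consecutive terms, so each wall in question has some \(y_j\) in its gap.
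The gaps are disjoint, so there are at most \(r+1\) such walls.

By Lemma~\ref{lem:walls}, \(\phi(f)=\Phi(x,fx)\) has defect at most \(9\).
It vanishes at the identity and depends only on the homotopy class of \(f|_K\).
Choose \(k\) with \(kq(g)\ge2L+1\).
Then \(w<g^kw\) by \eqref{eq:h}, and the chain \((g^{jk}w)_j\) shows that \(\kappa(x,g^nx)\to\infty\).
On the other hand, \(x\) and \(g^nx\) both contain \(\partial K\), so \(d_Y(x,g^nx)\le2\) for \(Y\ne K\).
Together with \eqref{eq:sep}, this gives \(\kappa(g^nx,x)=0\) for \(n>0\).
Thus \(\phi(g^n)\to\infty\).
\end{proof}

\section{The converse}

For orientable \(M\), the next proposition is contained in \cite{HQR}.

\begin{Prop}\label{prop:nondisp}
If a 2-manifold \(M\) of infinite type contains a non-displaceable compact set, then \(\mcg(M)\) has an unbounded quasimorphism.
\end{Prop}

\begin{proof}
Enlarge the compact set to an essential subsurface \(K\) with \(-\chi(K)\) large, and take \(K\) non-orientable if \(M\) is.
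If \(M\) is orientable, apply Proposition~\ref{prop:qm} with \(N=M\) and \(H=\Homeo(M)\).

Otherwise, apply it to the orientation cover \(N\) of \(M\), the connected preimage \(\widetilde K\) of \(K\), and the group \(H\cong\Homeo(M)\) of orientation-preserving lifts.
For a lifted metric, geodesic representatives lift to geodesic representatives, so (i) holds.
The group \(\Gamma\) consists of lifts of mapping classes of \(K\), and homeomorphisms supported in \(K\) lift to homeomorphisms supported in \(\widetilde K\).
So the latter represent a finite-index subgroup of \(\Gamma\).
This subgroup contains lifts of pseudo-Anosov classes of \(K\), which exist by \cite{Pen}.
It also contains a copy of \(\bz^2\) generated by lifts of Dehn twists.
So (ii) holds.
Isotopies lift, so the resulting quasimorphism descends to \(\mcg(M)\).
\end{proof}

\begin{Prop}\label{prop:Q}
Suppose that \(M\) has absorbing poles and that \(\cM\) has no largest element.
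Then there is a nonzero homomorphism \(G^0\to\bq\) that vanishes on the homeomorphisms isotopic to the identity.
\end{Prop}

\begin{proof}
Fix a level curve \(c\).
Let \(N\) be the interior of \(T(c)\), and let \(p\) be the end of \(N\) corresponding to \(c\).
Let \(H\le G^0\) consist of the homeomorphisms that are supported in \(T(c)\) and fix \(\mu_+\).
It acts on \(N\), fixing \(p\) and \(\mu_+\).

We recursively choose level curves \(c<b_1<b_1'<b_2<b_2'<\cdots\) converging to \(\mu_+\).
Given \(b_n\), there is \(a_n\in\cM\) with \(a_n\not\le[c;b_n]\).
After doubling \(a_n\), we may assume that it is not the type of \(\RP\).
Choose three disjoint small pieces of type \(a_n\) in the interior of \(T(b_n)\), and band them to a parallel copy of \(b_n\) to obtain \(b_n'\).
The curves \(b_n,b'_n\) and the boundaries of the three pieces bound an essential five-holed sphere \(K_n\subset N\).

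We check the hypotheses of Proposition~\ref{prop:qm} for \(K_n\).
Condition (ii) is clear.
Suppose that a homeomorphism of \(N\) fixing \(p\) and \(\mu_+\) takes \(K_n\) to a disjoint subsurface \(K'\).
Both \(K_n\) and \(K'\) separate \(p\) from \(\mu_+\).
So one of them, together with its three pieces, lies in the complementary component of the other that sees \(p\).
This gives \(a_n\le[c;b_n]\), a contradiction.
So (i) holds.

Let \(\phi_n\colon H\to\bz\) be the resulting quasimorphisms.
Their defects are uniformly bounded, so
\[
\Psi\colon H\to\bq^\bn/\{\text{bounded sequences}\},\qquad\Psi(h)=(\phi_n(h))_n,
\]
is a homomorphism.
It depends only on the germ of \(h\) at \(\mu_+\), because the \(K_n\) converge to \(\mu_+\).
Choose \(g_n\) supported in \(K_n\) with \(|\phi_n(g_n)|\ge n\), and let \(g=\prod g_n\).
Then \(\phi_n(g)=\phi_n(g_n)\), so \(\Psi(g)\ne0\).

We claim that every \(f\in G^0\) agrees near \(\mu_+\) with some \(h\in H\).
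Choose a level curve \(b\) with \(b,f(b)>c\).
Since \(\flux(f)=0\), the types \([c;b]\) and \([c;f(b)]\) agree in the Grothendieck group, so they become equal after adding some \(a\in\cM\).
If \(M\) is non-orientable, we may take \(a\) non-orientable.
Choose \(b'>b\) with \([b;b']=a\).
Then \([c;b']=[c;f(b')]\), so Lemma~\ref{lem:extend} extends \(f|_{T(b')}\) to an element \(h\) of \(H\), as claimed.

Setting \(\Psi(f)=\Psi(h)\) extends \(\Psi\) to a homomorphism on \(G^0\).
Suppose that \(f_t\) is an isotopy from the identity to \(f\).
The set \(\bigcup_tf_t^{-1}(c)\) is compact, so it misses \(K_n\) for large \(n\).
For large \(n\), the map \(h|_{K_n}=f|_{K_n}\) is therefore homotopic to the inclusion within \(N\), and \(\phi_n(h)=0\).
Hence \(\Psi(f)=0\).
Finally, compose \(\Psi\) with a \(\bq\)-linear functional that does not vanish on \(\Psi(g)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcg}]
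If \(M\) is weakly telescoping, then \(\Homeo(M)\) has all three group-theoretic properties by Proposition~\ref{prop:positive}.
Each of them passes to the quotient \(\mcg(M)\).
For the converse, it therefore suffices to assume that \(\mcg(M)\) either is strongly bounded or has a uniformly perfect subgroup \(U\) of finite index.

In both cases, all quasimorphisms on \(\mcg(M)\) are bounded.
By Proposition~\ref{prop:nondisp}, every compact set is displaceable.
Take the poles given by Proposition~\ref{prop:poles}.
If there is one pole and \(\cM\) has a largest element, then we are done by Lemmas~\ref{lem:monoid} and \ref{lem:model}.
So assume that the set of poles is invariant.

Let \(\overline G{}^+\) and \(\overline G{}^0\) be the images of \(G^+\) and \(G^0\) in \(\mcg(M)\).
The subgroup \(\overline G{}^+\) is normal, with finite abelian quotient, and the flux descends to it by Lemma~\ref{lem:flux}.
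The image of the flux is finite.
In the strongly bounded case this follows from Lemma~\ref{lem:groups}, since \(\cK\) is countable.
In the other case, the perfect group \(U\) lies in \(\overline G{}^+\) and in the kernel of the flux.
Thus \(\overline G{}^0\) has finite index, and the same reasoning shows that it has no nonzero homomorphism to \(\bq\).

By Proposition~\ref{prop:Q}, \(\cM\) has a largest element, so \(M\cong M_i(X)\) with \(X\) idempotent.
If \(i=2\), then \(\cK(X)\) is the image of the flux by Lemma~\ref{lem:flux}, and so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:positive} gives (a)\(\Rightarrow\)(b), and (b)\(\Rightarrow\)(c)\(\Rightarrow\)(d) holds for every group.
By Theorem~\ref{thm:mcg}, it remains to prove (d)\(\Rightarrow\)(a) when \(M=S\ssm Z\), with \(S\) closed and \(Z\) finite.

The group \(\Homeo(M)\) is the stabilizer of \(Z\) in \(\Homeo(S)\), and this subgroup has finitely many double cosets.
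So \(\Homeo(S)\) is strongly bounded as well.
By Lemma~\ref{lem:groups}, the countable groups \(\mcg(S)\) and \(\mcg(M)\) are finite.
The subgroups \(\Homeo_0(S)\) and \(\Homeo_0(M)\) of homeomorphisms isotopic to the identity are therefore strongly bounded.
Moreover, \(S\) is the projective plane, the Klein bottle, or the sphere, and in the last case \(|Z|\le3\).

B\"oke \cite[Theorem~1.1]{Bok} proved that \(\Homeo_0(\RP)\) has a nonzero homogeneous quasimorphism, so \(S\ne\RP\).
To finish, we exhibit an unbounded length function on \(\Homeo_0(F)\) when \(F\) is the Klein bottle or the thrice-punctured sphere.
The first case is known \cite{MRo}, and one argument covers both.

The surface \(F\) is the regular part of \(\br^2/\Lambda\) for a discrete cocompact group \(\Lambda\) of Euclidean isometries.
For the thrice-punctured sphere, \(\Lambda\) is the orientation-preserving \((3,3,3)\) triangle group.
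By lifting an isotopy, we see that each \(f\in\Homeo_0(F)\) has a lift \(\tilde f\in\Homeo(\br^2)\) that commutes with \(\Lambda\).
This lift is unique up to the center of \(\Lambda\), which consists of translations.
So
\[
\ell(f)=\operatorname{diam}\{\tilde f(x)-x:x\in\br^2\}
\]
is well defined and finite, and it is a length function.
Dragging one point around a loop that represents a long translation, while holding a second point fixed, makes \(\ell\) arbitrarily large.

Therefore \(M\) is the sphere, the plane \(M_1(\bS^2)\), or the annulus \(M_2(\bS^2)\).
\end{proof}

\end{document}
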